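# Minimax estimation of large sparse covariance matrices in Schatten norms and adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent Gaussian vectors of dimension $p$ and estimate their covariance matrix, whose rows have sparsity at most $c$. The error is measured in the Schatten $q$-norm. The minimax rate is known for $q=2$ and $q=\infty$, and Cai, Ren and Zhou posed the other values of $q$ as an open problem.

We construct an estimator by inverting a family of weighted tests, whose weights solve a sup–inf problem over balls of the spectral norm. When the spectrum is bounded, the $j$-th singular value of its error is at most of order $\sqrt{\log p/n}\,\min\{c,\sqrt c\,(p/j)^{1/4}\}$. We prove a matching lower bound for every $j$ up to a constant fraction of $p$.

The minimax rate in the normalized Schatten $q$-norm is therefore $\sqrt{\log p/n}\;c^{\max(1/2,\,1-2/q)}$ for all $q\neq4$. At the elbow $q=4$ our bounds differ by a factor $(1+\log c)^{1/4}$. Thresholding loses a power of $c$ for every $2<q<\infty$. Without a bound on the spectrum, the rate is $\sqrt{\log p/n}\;c^{\max(1/2,\,1-1/q)}$ for all $q$. We deduce rates for the inverse of the covariance matrix and give one procedure that is free of all the parameters.

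**Mathematics Subject Classifications:** 62H12, 62C20, 62G20

**Key Words:** adaptive estimation, covariance matrix, high-dimensional data, minimax rate, Schatten norm, sparsity, spectral sparsification

## 1 Introduction

In genomics, finance and imaging, covariance matrices are estimated from samples much smaller than the number of variables. This is possible when each variable is noticeably correlated with only a few others. Such an estimate is usually judged by the spectral norm, which records the error in the worst direction, or by the Frobenius norm, which averages over all directions. The Schatten norms also reflect the number of directions in which the error is large.

Let $X_1,\dots,X_n$ be independent $\mathcal N_p(0,\Sigma)$ vectors, with $\Sigma=[\sigma_{ij}]$, and put $S=n^{-1}\sum_kX_kX_k^\top$. We denote by $s_1(A)\ge s_2(A)\ge\dots$ the singular values of a matrix $A$, and set
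$$\|A\|_q=\Big(\sum_js_j^q(A)\Big)^{1/q},\qquad 1\le q\le\infty .$$
Thus $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the nuclear, Frobenius and spectral norms. We write $\langle A,B\rangle=\mathrm{tr}(A^\top B)$.

The noise level and the sparsity index are
$$a=\sqrt{\frac{\log p}{n}},\qquad \kappa(A)=\max_i\sum_{j\ne i}\min\Big(1,\frac{|A_{ij}|}{a}\Big).$$
For $2\le M\le\infty$ we consider the class
$$\mathcal H(c,M)=\{\Sigma\ge0\ ;\ \max_i\sigma_{ii}\le1,\ \|\Sigma\|_\infty\le M,\ \kappa(\Sigma)\le c\}.$$
For unit variances, and up to counting the diagonal, $\kappa(\Sigma)\le c$ is the sparsity condition of Cai, Ren and Zhou [7]. It holds with $c=La^{-r}$ when $\max_i\sum_{j\neq i}|\sigma_{ij}|^r\le L$ for some $0<r\le1$. We denote by $\mathcal H_0(c,M)$ the subclass of matrices with at most $c$ non-zero off-diagonal entries per row.

Estimation of sparse covariance matrices by thresholding goes back to Bickel and Levina [4] and El Karoui [10], and an adaptive version is due to Cai and Liu [6]. Cai and Zhou [8] proved that thresholding is minimax in the spectral and Frobenius norms; see also Rigollet and Tsybakov [15]. In our notation the two rates are $ac$ and $a\sqrt{cp}$. Ma and Wu [13] treated all unitarily invariant norms for unstructured covariance matrices and for mean matrices supported on a small submatrix.

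The optimal rate in a general Schatten norm is one of the open problems in the survey [7]. For row-sparse matrices, the best upper bound we know of comes from interpolating between the two known cases. It gives $p^{-1/q}\|\widehat\Sigma-\Sigma\|_q\lesssim a\,c^{1-1/q}$ for $q\ge2$.

Our weights resemble those that Butucea and Zgheib [5] used for testing $\Sigma=I$. They choose the weights of their statistic so as to maximize, under a Frobenius normalization, its smallest mean over the alternative. They then prove optimality by averaging the likelihood over random signs. Our weights solve a similar problem, with balls of the spectral norm as alternatives. Such a ball is convex, so our statistics are linear in $S$, where theirs is a U-statistic of order 2. The positive part that truncates their weights acts here on eigenvalues. The new fact is that a small number of these balls covers all possible estimation errors.

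We measure the quality of an estimator over a class $\mathcal C$ by
$$R_q(\widehat\Sigma,\mathcal C)=p^{-1/q}\sup_{\Sigma\in\mathcal C}\big(\mathbb E_\Sigma\|\widehat\Sigma-\Sigma\|_q^2\big)^{1/2}.$$
The minimax risk $R_q(\mathcal C)$ is the infimum of this quantity over all estimators. Throughout, $p$ is large enough and, for a fixed $\eta\in(0,1/2)$,
$$1\le c\le p^{1/2-\eta},\qquad ca\le1. \tag{1}$$
The second condition says that the minimax risk in spectral norm is bounded.

For fixed $M<\infty$ and $q\neq4$, we prove that
$$R_q(\mathcal H(c,M))\asymp\varphi_q:=a\,c^{\max(1/2,\,1-2/q)} .$$
For every $q\in[1,\infty]$, we prove that
$$R_q(\mathcal H(c,\infty))\asymp\bar\varphi_q:=a\,c^{\max(1/2,\,1-1/q)} .$$
The two rates agree at $q=2$ and $q=\infty$, so the classical losses do not show any effect of the bound on the spectrum. In between, this bound improves the rate by a power of $c$. The first result follows from the minimax rate for the $j$-th singular value of the error, which we show to be
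$$\psi_j=a\,\min\{c,\ \sqrt c\,(p/j)^{1/4}\}.$$

Some questions remain. At $q=4$, our upper bound over $\mathcal H(c,M)$ exceeds the lower bound by $(1+\log c)^{1/4}$. Over the subclass $\mathcal H_0(c,M)$ we obtain the exact rate for $q<4$, and the rate up to a power of $\log p$ otherwise. We do not know whether our estimator can be computed in polynomial time.

Section 2 defines the estimator, bounds its risk and compares it with thresholding. Section 3 contains the lower bounds, Section 4 treats the inverse of the covariance matrix, and Section 5 treats adaptation. The theorems are proved in Section 6 and the propositions in the Appendix.

## 2 Estimation procedure and upper bounds

Thresholding examines each entry separately. It therefore misses groups of small entries that add up to a large singular value. To find such groups, we test each candidate matrix against many weighted sums of entries.

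From now on, $C$ denotes an absolute constant that may change from line to line. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $q$, on $\eta$, and on $M$ when it is finite.

### 2.1 Weighted statistics and their behaviour

For a symmetric candidate $A$ and symmetric weights $W$, consider
$$\langle W,S-A\rangle=\frac1n\sum_{k=1}^n\sum_{i,j}W_{ij}(X_{k,i}X_{k,j}-A_{ij}).$$
Its mean is $\langle W,\Sigma-A\rangle$. Suppose that we want to detect that a multiple of $\Sigma-A$ lies within spectral distance $u$ of a given symmetric matrix $Z$. We then look for weights solving
$$\sup_{\|V\|_2=1}\ \inf_{F:\ \|F-Z\|_\infty\le u}\langle V,F\rangle , \tag{2}$$
where $V$ and $F$ are symmetric. Given the spectral decomposition $Z=\sum_iz_iv_iv_i^\top$, put
$$W_{Z,u}=\sum_i\mathrm{sign}(z_i)\,(|z_i|-u)_+\,v_iv_i^\top .$$

**Proposition 1.** *If $\|F-Z\|_\infty\le u$, then $\langle W_{Z,u},F\rangle\ge\|W_{Z,u}\|_2^2$. When $W_{Z,u}\ne0$, the matrix $W_{Z,u}/\|W_{Z,u}\|_2$ solves (2).*

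We use these weights for all symmetric matrices $Z$ with integer entries and all integers $1\le u\le|Z|$, where $|Z|=\sum_{i,j}|Z_{ij}|$. The thresholds are
$$t_{Z,u}=2\|W_{Z,u}\|_2\sqrt{h_Z}+2\|W_{Z,u}\|_\infty h_Z,\qquad h_Z=8|Z|a^2 .$$
Let $\mathcal A(M)$ be the set of symmetric matrices $A$ such that
$$\max_{i,j}|S_{ij}-A_{ij}|\le17a\quad\text{and}\quad|\langle W_{Z,u},S-A\rangle|\le M\,t_{Z,u}\ \text{ for all }(Z,u).$$
This set is compact and contains $S$. Our estimator is a measurable choice of
$$\widehat\Sigma_M\in\operatorname*{argmin}_{A\in\mathcal A(M)}\kappa(A).$$
Selecting the simplest candidate that passes a family of tests is a classical device, related to minimum distance estimation [16] and to the Dantzig selector [9].

**Proposition 2.** *If $\max_i\sigma_{ii}\le1$, the event $\mathcal E=\{\Sigma\in\mathcal A(\|\Sigma\|_\infty)\}$ has probability at least $1-6p^{-4}$.*

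The next proposition shows that integer centres with small $|Z|$ are enough. It is a form of spectral sparsification [1, 2], and it plays the role that Maurey's empirical method [14] plays for vectors.

**Proposition 3.** *Let $v\ge1$ and let $F$ be a symmetric $p\times p$ matrix with $\max_i\sum_j|F_{ij}|\le v^2$. There is a symmetric integer matrix $Z$ such that $\|F-Z\|_\infty\le9v$ and $|Z|\le19pv^2$.*

### 2.2 Upper bounds for the risk

**Theorem 1.** *Let $M<\infty$ and $\Sigma\in\mathcal H(c,M)$. On the event $\mathcal E$, for all $1\le j\le p$,*
$$s_j(\widehat\Sigma_M-\Sigma)\le Ca\min\{c,\ \sqrt{Mc}\,(p/j)^{1/4}\}. \tag{3}$$
*Consequently,*
$$R_q(\widehat\Sigma_M,\mathcal H(c,M))\lesssim\begin{cases}\varphi_q,&q\ne4,\\ \varphi_4\,(1+\log c)^{1/4},&q=4.\end{cases}$$

The Frobenius rate alone allows the error to have $p/c$ singular values of order $ac$. By (3), the error of $\widehat\Sigma_M$ has at most of order $p/c^2$ of them. The elbow at $q=4$ comes from the summability of $j^{-q/4}$.

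### 2.3 Comparison with thresholding

Let $\widetilde\Sigma$ have the same diagonal as $S$ and off-diagonal entries $S_{ij}\mathbf 1(|S_{ij}|>34a)$.

**Theorem 2.** *For every $q\in[1,\infty]$,*
$$\bar\varphi_q\lesssim R_q(\widetilde\Sigma,\mathcal H_0(c,2))\le R_q(\widetilde\Sigma,\mathcal H(c,\infty))\lesssim\bar\varphi_q .$$

Hence $\widetilde\Sigma$ gains nothing from a bounded spectrum. It loses a factor $c^{1/2-1/q}$ for $2<q<4$, and a factor $c^{1/q}$ for $q>4$.

## 3 Asymptotic optimality

We first state the lower bounds for individual singular values. The bounds in Schatten norms follow from them.

**Theorem 3.** *Let $1\le j\le2^{-14}p$. Then*
$$\inf_{\widehat\Sigma}\sup_{\Sigma\in\mathcal H(c,2)}\mathbb E_\Sigma\, s_j^2(\widehat\Sigma-\Sigma)\gtrsim\psi_j^2, \tag{4}$$
$$\inf_{\widehat\Sigma}\sup_{\Sigma\in\mathcal H(c,\infty)}\mathbb E_\Sigma\, s_j^2(\widehat\Sigma-\Sigma)\gtrsim a^2\min\{c^2,\ cp/j\}. \tag{5}$$
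*Consequently, $R_q(\mathcal H(c,2))\gtrsim\varphi_q$ and $R_q(\mathcal H(c,\infty))\gtrsim\bar\varphi_q$ for every $q\in[1,\infty]$.*

All matrices used in the proof have unit diagonal, and those used for (4) have their eigenvalues in $[1/2,3/2]$. Theorems 1, 2 and 3 give the rates announced in the Introduction.

For large $q$, the proof of (4) uses rows with many very small entries. The next theorem shows that the elbow persists under exact sparsity.

**Theorem 4.** *Let $c$ be an integer. Then $R_q(\mathcal H_0(c,2))\gtrsim a\sqrt c$ for every $q$. For $4<q<\infty$, moreover,*
$$R_q(\mathcal H_0(c,2))\gtrsim\frac{c^{1-2/q}(\log p)^{1/q}}{\sqrt n}.$$

The last bound is within a factor $(\log p)^{1/2-1/q}$ of $\varphi_q$. To prove it, we replace each dense row by a random sparse one and control the $\chi^2$ distance of the averaged likelihood, as in [5] and [8].

## 4 Estimating the inverse of the covariance matrix

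Let $\mathcal G(c,M)$ be the set of matrices in $\mathcal H(c,M)$ whose eigenvalues are all at least $1/M$, where $2\le M<\infty$.

**Theorem 5.** *For $q\ne4$, the minimax risk for estimating $\Sigma^{-1}$ over $\mathcal G(c,M)$, in the normalized Schatten $q$-norm, is of order $\varphi_q$.*

**Proof.** For a symmetric matrix $A$, let $A^\sharp$ be obtained by raising to $1/M$ all eigenvalues below that value. Let $B\ge I/M$. The $\ell_q$ distance between the ordered eigenvalues of $A$ and $B$ is at most $\|A-B\|_q$, by Lidskii's theorem [3]. Hence $\|A^\sharp-A\|_q\le\|A-B\|_q$, and
$$\|(A^\sharp)^{-1}-B^{-1}\|_q\le M^2\|A^\sharp-B\|_q\le2M^2\|A-B\|_q .$$
Symmetrizing an estimator does not increase its error. Applying the last inequality with $B=\Sigma$ and with $B=\Sigma^{-1}$ shows that the minimax risks for $\Sigma$ and $\Sigma^{-1}$ over $\mathcal G(c,M)$ agree within a factor $2M^2$. The first is of order $\varphi_q$, by Theorem 1 and because the matrices used for (4) belong to $\mathcal G(c,M)$. ∎

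## 5 Adaptive estimation procedure

The estimator $\widehat\Sigma_M$ does not depend on $c$ or $q$. We remove its dependence on $M$ with the help of the thresholded matrix, by setting
$$\widehat M=\|\widetilde\Sigma\|_\infty+68,\qquad\widehat\Sigma_{ad}=\widehat\Sigma_{\widehat M}.$$

**Theorem 6.** *For all $c$ satisfying (1), all $q$ and all $2\le M<\infty$, the estimator $\widehat\Sigma_{ad}$ satisfies the risk bounds of Theorem 1. It also satisfies $R_q(\widehat\Sigma_{ad},\mathcal H(c,\infty))\lesssim\bar\varphi_q$.*

Adaptation therefore costs only a constant factor.

## 6 Proofs

We often use two standard facts. The spectral norm of a symmetric matrix is at most its largest absolute row sum. Singular values satisfy Weyl's inequality $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$.

**Proof of Theorem 1.** Put $E=\widehat\Sigma_M-\Sigma$ and work first on $\mathcal E$. There $\Sigma\in\mathcal A(M)$, so $\kappa(\widehat\Sigma_M)\le c$ and $|E_{ij}|\le34a$. Writing $\widehat\sigma_{ij}$ for the entries of $\widehat\Sigma_M$, we get
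$$|E_{ij}|\le\min\{34a,\ |\sigma_{ij}|+|\widehat\sigma_{ij}|\}\le34a\Big[\min\Big(1,\frac{|\sigma_{ij}|}a\Big)+\min\Big(1,\frac{|\widehat\sigma_{ij}|}a\Big)\Big].$$
The absolute row sums of $E$ are thus at most $34a(2c+1)\le\rho:=102\,ac$. It follows that
$$\|E\|_\infty\le\rho,\qquad\|E\|_2^2\le34\,a\rho\,p. \tag{6}$$

Fix an integer $v\ge1$. Apply Proposition 3 to $F=v^2E/\rho$, and let $W=W_{Z,9v}$ for the resulting $Z$. Then
$$\|F-W\|_\infty\le18v,\qquad\|W\|_\infty=(\|Z\|_\infty-9v)_+\le\|F\|_\infty\le v^2 .$$
Put $y=(\rho/v^2)\|W\|_2$.

Suppose that $W\ne0$. Then $9v<\|Z\|_\infty\le|Z|$, so the pair $(Z,9v)$ is among those defining $\mathcal A(M)$. Both $\Sigma$ and $\widehat\Sigma_M$ belong to $\mathcal A(M)$, so $\langle W,E\rangle\le2Mt_{Z,9v}$. By Proposition 1,
$$y^2\le\frac{\rho^2}{v^4}\langle W,F\rangle=\frac{\rho}{v^2}\langle W,E\rangle\le4M\big(y\sqrt{h_Z}+\rho\,h_Z\big).$$
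Since $\rho\le102$, $M\geq1$ and $h_Z\le152\,pv^2a^2$, we obtain $y\le CMav\sqrt p$. This bound also holds when $W=0$.

Weyl's inequality and $s_j(W)\le\|W\|_2/\sqrt j$ now give
$$s_j(E)\le\frac{18\rho}{v}+\frac y{\sqrt j}\le Ca\Big(\frac cv+Mv\sqrt{\frac pj}\Big).$$
Let $v_*=(c/M)^{1/2}(j/p)^{1/4}$. If $v_*\ge1$, take $v=\lceil v_*\rceil$. If $v_*<1$, use $s_j(E)\le\rho\le\rho/v_*$. In both cases,
$$s_j(E)\le Cac/v_*=Ca\sqrt{Mc}\,(p/j)^{1/4}.$$
Together with (6), this proves (3).

For $q<\infty$, comparison with an integral gives
$$\frac1p\sum_{j=1}^p\psi_j^q\le a^q\Big(c^{q-2}+c^{q/2}\int_{c^{-2}}^1x^{-q/4}\,dx\Big).$$
The bracket is of order $c^{q/2}$ for $q<4$, equal to $c^2(1+2\log c)$ for $q=4$, and of order $c^{q-2}$ for $q>4$. The case $q=\infty$ is covered by (6).

It remains to treat $\mathcal E^c$. We always have $\|E\|_\infty\le17ap+\|S-\Sigma\|_2$. Moreover,
$$\mathbb E\|S-\Sigma\|_2^4\le p^4\max_{i,j}\mathbb E(S_{ij}-\sigma_{ij})^4\le Cp^4/n^2.$$
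The Cauchy–Schwarz inequality and Proposition 2 yield
$$\mathbb E\big(\|E\|_\infty^2\mathbf 1_{\mathcal E^c}\big)\le Ca^2. \tag{7}$$
Since $p^{-1/q}\|E\|_q\le\|E\|_\infty$, the risk bounds follow. ∎

**Proof of Theorems 2 and 6.** Work on $\mathcal E$. If an off-diagonal entry is kept by $\widetilde\Sigma$, then $|\sigma_{ij}|>17a$ and its error is at most $17a$. If it is removed, its error is $|\sigma_{ij}|\le51a$. In both cases the error is at most $51a\min(1,|\sigma_{ij}|/a)$. Therefore
$$\|\widetilde\Sigma-\Sigma\|_\infty\le68\,ac,\qquad\|\widetilde\Sigma-\Sigma\|_2^2\le Ca^2cp. \tag{8}$$
For $q\ge2$ we use $\|E\|_q^q\le\|E\|_\infty^{q-2}\|E\|_2^2$, and for $q\le2$ we use $p^{-1/q}\|E\|_q\le p^{-1/2}\|E\|_2$. The argument for (7) applies to $\widetilde\Sigma$ with $34a$ in place of $17a$. This proves the upper bound of Theorem 2.

For the lower bound, let $m=\lfloor c\rfloor+1$. Take $\Sigma$ with unit diagonal and $\lfloor p/m\rfloor$ diagonal blocks of size $m$ whose off-diagonal entries equal $a$, all other entries being zero. By (1), $\Sigma\in\mathcal H_0(c,2)$. On $\mathcal E$ the matrix $\widetilde\Sigma$ is diagonal. Each block of the error then contains a square submatrix of size $\lfloor m/2\rfloor\ge c/3$ with all entries equal to $-a$. So at least $p/(4c)$ singular values are at least $ac/3$, which gives the rate $ac^{1-1/q}$. The rate $a\sqrt c$ follows from Theorem 4.

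We turn to Theorem 6. On $\mathcal E$, (1) and (8) give
$$\max(2,\|\Sigma\|_\infty)\le\widehat M\le\|\Sigma\|_\infty+136.$$
The proofs of (3) and (6) are deterministic on $\mathcal E$, so they hold with $\widehat M$ in place of $M$. The proof of (7) is unchanged. This gives the first claim. The second follows from (6) by the interpolation used above. ∎

The lower bounds rely on the following random matrix. Let $k,w,r$ be positive integers and $N=kw$. Let $\pi_1,\dots,\pi_r$ be independent and uniform among the maps $\{1,\dots,N\}\to\{1,\dots,k\}$ that take each value $w$ times. Let $\varepsilon_{l,i}$ be independent Rademacher signs, and denote the whole collection by $\Pi=(\pi,\varepsilon)$. Define the $N\times k$ matrix
$$A_{ig}=\sum_{l=1}^r\varepsilon_{l,i}\,\mathbf 1(\pi_l(i)=g). \tag{9}$$
We write $K$ for the Kullback–Leibler divergence and $\mathcal I$ for the mutual information.

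**Proposition 4.** *Assume that $k\ge rp^\eta$, and let $X$ be any observation with $\mathcal I(\Pi;X)\le(\eta/8)Nr\log p$. For every estimator $\widehat A(X)$ and every $j\le k/2048$,*
$$\mathbb E\,s_j^2(\widehat A-A)\ge rw/16.$$

For a rectangular matrix $B$, let $\Sigma_B$ be the matrix $\begin{pmatrix}I&B\\B^\top&I\end{pmatrix}$, completed to size $p$ by an identity block. We call the coordinates indexing the rows of $B$ left coordinates. Let $P_0$ be the law of the sample $X$ when $\Sigma=I$. Recall that $\mathcal I(\Pi;X)\le\mathbb E\,K(P_{X|\Pi},P_0)$.

**Proof of Theorem 3.** We prove (4) for all $j\le2^{-13}p$. Take
$$w=\lfloor\min(c^2,\,2^{-13}p/j)\rfloor,\qquad r=\lfloor c/\sqrt w\rfloor,\qquad k=\lfloor p/(2w)\rfloor .$$
Then $k\ge p/(4w)\ge2048j$. Since $rw\le c^2$, we also have $k/r\ge p/(4c^2)\ge p^\eta$.

Split $\{1,\dots,N\}$ into $k$ groups of size $w$. Let $U$ be the $N\times k$ matrix whose columns are the indicators of these groups divided by $\sqrt w$, so that $U^\top U=I$. Put
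$$B=\delta a\,AU^\top,\qquad\delta^2=\eta/8 .$$
The absolute row and column sums of $B$ are at most $\delta ar\sqrt w\le\delta ac\le1/2$. Hence $\Sigma_B\in\mathcal H(c,2)$, with eigenvalues in $[1/2,3/2]$. Moreover,
$$K(P_{X|\Pi},P_0)=-\frac n2\log\det(I-BB^\top)\le n\|B\|_2^2=\delta^2\|A\|_2^2\log p .$$
As $\mathbb E\|A\|_2^2=Nr$, Proposition 4 applies.

Given $\widehat\Sigma$, let $\widehat B$ be its block corresponding to $B$, and set $\widehat A=\widehat BU/(\delta a)$. Passing to a submatrix and multiplying by $U$ do not increase singular values. Therefore
$$\mathbb E\,s_j^2(\widehat\Sigma-\Sigma_B)\ge\frac{\delta^2a^2rw}{16}\ge\frac{\delta^2a^2c\sqrt w}{32}\gtrsim\psi_j^2,$$
which proves (4).

For (5) we duplicate variables. Now let
$$w=\max\big(1,\lfloor\min(c/2,\,2^{-14}p/j)\rfloor\big),\qquad p'=\lfloor p/w\rfloor,\qquad c'=\max\big(1,\,c/(2w)\big).$$
Then $p'\ge\sqrt p$, $j\le2^{-13}p'$, and $(p',c')$ satisfies (1). The noise level in dimension $p'$ lies between $a/\sqrt2$ and $a$.

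Let $\Sigma'$ range over the matrices used for (4) with parameters $(p',c')$. Repeat each variable $w$ times, and complete to dimension $p$ with independent standard variables. The resulting covariance matrix $\Sigma$ satisfies $\kappa(\Sigma)\le w-1+wc'\le c$, and a sample from it can be generated from a sample with covariance $\Sigma'$.

If $U$ is the matrix of normalized indicators of the groups of copies, then $U^\top\Sigma U=w\Sigma'$. Apply (4) to the estimator $U^\top\widehat\Sigma U/w$ of $\Sigma'$. The left side of (5) is thus at least of order $w^2a^2c'\ge a^2cw/2$, and (5) follows.

Finally, $p^{-1/q}\|E\|_q\ge(j/p)^{1/q}s_j(E)$. In (4), the choice $j=\lfloor2^{-14}p\rfloor$ gives $a\sqrt c$ and the choice $j=\lfloor2^{-14}p/c^2\rfloor$ gives $ac^{1-2/q}$. In (5), the choice $j=\lfloor2^{-14}p/c\rfloor$ gives $ac^{1-1/q}$. ∎

**Proof of Theorem 4.** Use the construction for (4) with $w=1$, $r=c$, $k=\lfloor p/2\rfloor$ and $j=\lfloor k/2048\rfloor$. Then $\Sigma_B\in\mathcal H_0(c,2)$, and we obtain the bound $a\sqrt c$. This implies the second claim when $c\le\log p$. We may therefore assume that $c>\log p$.

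Put
$$v=\lceil c/\log p\rceil,\qquad w=cv,\qquad w'=\lfloor w/2\rfloor,\qquad k=\lfloor p/(2w)\rfloor .$$
Then $c^2/\log p\le w\le2c^2/\log p$ and $k\ge p^\eta$. Let $\Pi$ and $A$ be as in (9) with parameters $(k,w',1)$, so that $N=kw'$.

The matrix $B$ has $N$ rows and $k$ groups of $w$ columns. Each group is divided into $c$ layers of $v$ columns. Each column has $c$ slots, so each layer has $w$ slots. The rows are drawn in order. Row $i$ chooses a free slot uniformly, and independently, in each layer of the group $\pi_1(i)$. We set $B_{il}=\theta\varepsilon_{1,i}$ for the $c$ chosen columns $l$, and $B_{il}=0$ otherwise, where
$$\theta=\delta/\sqrt n,\qquad\delta^2=\eta/128 .$$

Every row and column of $B$ has at most $c$ non-zero entries, and $\theta c\le\delta\le1/2$. Hence $\Sigma_B\in\mathcal H_0(c,2)$. At least $w/2$ slots of a layer are always free. So, given the previous rows, each column is chosen with probability at most $2c/w$. If $U$ is the matrix of normalized indicators of the groups of columns, then
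$$BU=\frac{\theta c}{\sqrt w}\,A. \tag{10}$$

We now bound $K(P_{X|\Pi},P_0)$, where $P_{X|\Pi}$ is averaged over the choices of slots. Reveal first all coordinates other than the left ones, each with its $n$ observations. They have the same law under both measures. Then reveal the left coordinates in order and apply the chain rule. By convexity of $K$, the contribution of coordinate $i$ can only increase if we condition on the matrix $B_<$ formed by the first $i-1$ rows.

Fix $\Pi$ and $B_<$. Let $\Gamma_b$ be the covariance matrix of the coordinates revealed up to and including $i$, when row $i$ equals $b$. The law of the earlier coordinates does not depend on $b$. Under $\Gamma_0$, coordinate $i$ is standard and independent of them. The conditional contribution is therefore
$$K\big(\mathbb E_b\,\mathcal N(0,\Gamma_b)^{\otimes n},\ \mathcal N(0,\Gamma_0)^{\otimes n}\big)\le\log\mathbb E_{b,b'}\det(I-\Delta_b\Delta_{b'})^{-n/2}. \tag{11}$$
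Here $b'$ is an independent copy of $b$, and $\Delta_b=\Gamma_0^{-1/2}\Gamma_b\Gamma_0^{-1/2}-I$. We have used $K\le\log(1+\chi^2)$ and the Gaussian integral computed in [5]: for symmetric $\Delta,\Delta'$ of spectral norm less than 1, the product of the likelihood ratios of $\mathcal N(0,I+\Delta)$ and $\mathcal N(0,I+\Delta')$ has mean $\det(I-\Delta\Delta')^{-1/2}$ under $\mathcal N(0,I)$.

Let $e$ be the unit vector of coordinate $i$, extend $b$ by zeros, and put $\beta=\Gamma_0^{-1/2}b$. Then $\beta\perp e$ and $\Delta_b=e\beta^\top+\beta e^\top$. By block inversion of $\Gamma_0$,
$$\det(I-\Delta_b\Delta_{b'})=(1-\beta^\top\beta')^2=(1-b^\top Gb')^2,\qquad G=(I-B_<^\top B_<)^{-1}.$$
The matrix $B_<^\top B_<$ has non-negative entries and row sums at most $\theta^2c^2\le1/4$. Hence $G$ has non-negative entries and row sums at most 2.

Let $\zeta,\zeta'$ be the indicators of the supports of $b,b'$, and put $y=G\zeta'$. Then
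$$0\le y_l\le2,\qquad\sum_ly_l\le2c,\qquad 0\le b^\top Gb'=\theta^2\zeta^\top y\le1/2 .$$
Taking $b'=b$ shows that $\|\Delta_b\|_\infty<1$, as required in (11). We use $(1-x)^{-n}\le e^{2nx}$ on $[0,1/2]$, the bound $e^x\le1+2x$ on $[0,1]$, and the independence of the layers. For fixed $b'$, this gives
$$\mathbb E_b(1-b^\top Gb')^{-n}\le\mathbb E_b\,e^{2\delta^2\zeta^\top y}\le\exp\Big(4\delta^2\cdot\frac{2c}w\sum_ly_l\Big)\le\exp(16\delta^2\log p).$$
Summing (11) over $i$, we get $\mathcal I(\Pi;X)\le(\eta/8)N\log p$.

Take $j=\lfloor k/2048\rfloor\asymp p\log p/c^2$. Proposition 4 and (10) give
$$\mathbb E\,s_j^2(\widehat\Sigma-\Sigma_B)\ge\frac{\theta^2c^2}{w}\cdot\frac{w'}{16}\gtrsim\frac{c^2}n .$$
Multiplying by $(j/p)^{2/q}$ ends the proof. ∎

## 7 Appendix

**Proof of Proposition 1.** Write $W=W_{Z,u}$. In the eigenbasis of $Z$,
$$\langle W,Z\rangle=\sum_i|z_i|(|z_i|-u)_+=\|W\|_2^2+u\|W\|_1 .$$
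Since $|\langle W,F-Z\rangle|\le u\|W\|_1$, the first claim follows. The normalized weights thus achieve at least $\|W\|_2$ in (2). No weights do better, because $F=W$ is admissible and $\langle V,W\rangle\le\|W\|_2$ whenever $\|V\|_2=1$. ∎

**Proof of Proposition 2.** Let $V$ be symmetric and $Q=\Sigma^{1/2}V\Sigma^{1/2}$, with eigenvalues $q_i$. Then $\langle V,S-\Sigma\rangle$ has the law of $n^{-1}\sum_{k,i}q_i(g_{ki}^2-1)$, for independent standard Gaussian variables $g_{ki}$. For $|z|<1/2$ we have $\log\mathbb E\,e^{z(g^2-1)}\le z^2/(1-2|z|)$. Chernoff's bound then gives, as in [12], for all $x>0$,
$$\mathbb P\Big(|\langle V,S-\Sigma\rangle|>2\|Q\|_2\sqrt{x/n}+2\|Q\|_\infty\,x/n\Big)\le2e^{-x}. \tag{12}$$

For $V=(e_ie_j^\top+e_je_i^\top)/2$ we have $\|Q\|_\infty\le\|Q\|_2\le1$. Take $x=6\log p$ and note that $2\sqrt6\,a+12a^2\le17a$, since $a\le1$. The entrywise constraints therefore fail with probability at most $2p^{-4}$.

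For $V=W_{Z,u}$, both norms of $Q$ are at most $\|\Sigma\|_\infty$ times those of $V$. Take $x=8|Z|\log p$ in (12). An integer matrix with $|Z|=z$ is a sum of $z$ matrices of the form $\pm e_ie_j^\top$. So there are at most $z(2p^2)^z\le p^{4z}$ pairs $(Z,u)$ with $|Z|=z$. The remaining constraints fail with probability at most $\sum_{z\ge1}2p^{-4z}\le4p^{-4}$. ∎

**Proof of Proposition 3.** We use the following theorem of Kyng, Luh and Song [11]. Let $\xi_l$ be independent real random variables with finite supports, let $x_l$ be vectors, and put $\tau^2=\|\sum_l\mathrm{Var}(\xi_l)(x_lx_l^\top)^2\|_\infty$. Then there are values $z_l$ in the supports of the $\xi_l$ such that
$$\Big\|\sum_l(z_l-\mathbb E\xi_l)\,x_lx_l^\top\Big\|_\infty\le4\tau .$$

For $i<j$ with $F_{ij}\neq0$, let $x_{ij}=e_i+\mathrm{sign}(F_{ij})e_j$. Let $\xi_{ij}$ take the values $\lfloor|F_{ij}|\rfloor$ and $\lceil|F_{ij}|\rceil$, with mean $|F_{ij}|$. Then $\mathrm{Var}(\xi_{ij})\le|F_{ij}|$ and
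$$(x_{ij}x_{ij}^\top)^2=2x_{ij}x_{ij}^\top\le4(e_ie_i^\top+e_je_j^\top).$$
Hence $\tau^2\le4v^2$. There are thus integers $z_{ij}\ge0$ such that
$$L=\sum|F_{ij}|\,x_{ij}x_{ij}^\top\quad\text{and}\quad L'=\sum z_{ij}\,x_{ij}x_{ij}^\top$$
satisfy $\|L-L'\|_\infty\le8v$. The matrix $L'$ has integer entries, and
$$|L'|=2\,\mathrm{tr}L'\le2(\mathrm{tr}L+8pv)\le18pv^2 .$$

The matrix $F-L$ is diagonal, with entries at most $v^2$ in absolute value. Let $D$ be obtained by rounding them towards zero, and put $Z=L'+D$. Then $\|F-Z\|_\infty\le8v+1\le9v$ and $|Z|\le19pv^2$. ∎

**Proof of Proposition 4.** Given $X$, draw $\Pi'$ from the conditional law of $\Pi$, independently of $\Pi$. Let $A'$ be the associated matrix and $D=A-A'$. The pairs $(\Pi,X)$ and $(\Pi',X)$ have the same law, and $\mathcal I(\Pi;\Pi')\le\mathcal I(\Pi;X)$.

We first show that $D$ has a large Frobenius norm. Put
$$L_i=\{\pi_1'(i),\dots,\pi_r'(i)\},\qquad O_l=\#\{i:\pi_l(i)\in L_i\},\qquad O=\sum_{l=1}^rO_l .$$
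Let $\mathbb E_\otimes$ denote expectation when $\Pi$ and $\Pi'$ are independent. A map $\pi_l$ can be generated by a uniform bijection onto $N$ places, $w$ of which carry each label. Under the product law, $t$ given indices therefore all satisfy $\pi_l(i)\in L_i$ with probability at most $(rw)^t(N-t)!/N!$. For $x=k/r$,
$$\mathbb E_\otimes\big[(1+x)^{O_l}\mid\Pi'\big]\le\sum_{t=0}^N\binom Nt\,x^t\,\frac{(rw)^t(N-t)!}{N!}\le e^{xrw}=e^N .$$
The maps $\pi_l$ are independent, so $\mathbb E_\otimes(1+x)^O\le e^{Nr}$. The variational formula for the Kullback–Leibler divergence gives
$$\log(1+x)\,\mathbb E\,O\le\mathcal I(\Pi;\Pi')+Nr .$$
Since $\log(1+x)\ge\eta\log p$, we get $\mathbb E\,O\le Nr/4$ for large $p$.

The expected number of pairs $(l,i)$ such that $\pi_l(i)=\pi_{l'}(i)$ for some $l'\ne l$ is at most $Nr^2/k\le Nr/4$. Each pair counted neither here nor in $O$ gives a distinct entry of $D$ equal to $\pm1$. Therefore
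$$\mathbb E\|D\|_2^2\ge Nr/2=krw/2. \tag{13}$$

Next we show that this mass is spread over many singular values. Let $A_i$ be the rows of $A$, and $n_{ig}=\#\{l:\pi_l(i)=g\}$. Averaging over the signs, we find
$$\mathbb E[\langle A_i,A_{i'}\rangle^2\mid\pi]=\sum_gn_{ig}n_{i'g}\quad(i\ne i'),\qquad\mathbb E[\langle A_i,A_i\rangle^2\mid\pi]\le3r^2 .$$
As $\sum_in_{ig}=rw$, this gives $\mathbb E\|A\|_4^4\le kr^2w^2+3Nr^2\le4kr^2w^2$. Hence $\mathbb E\|D\|_4^2\le8\sqrt k\,rw$. The matrix $D$ has at most $k$ non-zero singular values, so
$$\|D\|_2^2\le\sqrt{2j}\,\|D\|_4^2+k\,s_{2j}^2(D).$$
For $j\le k/2048$, the first term has mean at most $krw/4$. By (13), $\mathbb E\,s_{2j}^2(D)\ge rw/4$.

Finally, Weyl's inequality gives $s_{2j}(D)\le s_j(\widehat A-A)+s_j(\widehat A-A')$. The two terms have the same law, so $4\,\mathbb E\,s_j^2(\widehat A-A)\ge rw/4$. ∎

## References

[1] D. Achlioptas and F. McSherry. Fast computation of low-rank matrix approximations. *J. ACM* 54, 2007.

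[2] J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.

[3] R. Bhatia. *Matrix Analysis*. Springer, 1997.

[4] P. J. Bickel and E. Levina. Covariance regularization by thresholding. *Ann. Statist.* 36, 2008.

[5] C. Butucea and R. Zgheib. Sharp minimax tests for large covariance matrices and adaptation. arXiv:1409.1429, 2014.

[6] T. T. Cai and W. Liu. Adaptive thresholding for sparse covariance matrix estimation. *J. Amer. Statist. Assoc.* 106, 2011.

[7] T. T. Cai, Z. Ren and H. H. Zhou. Estimating structured high-dimensional covariance and precision matrices: optimal rates and adaptive estimation. *Electron. J. Stat.* 10, 2016.

[8] T. T. Cai and H. H. Zhou. Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.* 40, 2012.

[9] E. Candès and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35, 2007.

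[10] N. El Karoui. Operator norm consistent estimation of large-dimensional sparse covariance matrices. *Ann. Statist.* 36, 2008.

[11] R. Kyng, K. Luh and Z. Song. Four deviations suffice for rank 1 matrices. *Adv. Math.* 375, 2020.

[12] B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 2000.

[13] Z. Ma and Y. Wu. Volume ratio, sparsity, and minimaxity under unitarily invariant norms. *IEEE Trans. Inform. Theory* 61, 2015.

[14] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.

[15] P. Rigollet and A. B. Tsybakov. Comment on "Minimax estimation of large covariance matrices under $\ell_1$-norm". *Statist. Sinica* 22, 2012.

[16] Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13, 1985.
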